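\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\g{\mathfrak g}
\def\End{\operatorname{End}}\def\codim{\operatorname{codim}}

\begin{document}

\title{Holomorphic bundles on quotients of period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a non-classical period domain and $\Gamma$ a Zariski dense
discrete group acting freely on it. Under an explicit condition on the
Hodge numbers, we prove that every reflexive sheaf on $\Gamma\backslash D$
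is an iterated extension of automorphic vector bundles, and that every
morphism between such sheaves has constant rank. The quotient need not be
compact or of finite volume. If no Hodge number vanishes, the condition is
automatic in weight at least six. In weight two it reads $h^{2,0}\geq 3$,
and we show that this bound is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Summary of results}

A projective manifold carries so many vector bundles that every coherent
sheaf is a quotient of one. Outside algebraic geometry one often observes
the opposite:

\medskip\noindent
{\bf P:} {\it A locally homogeneous complex manifold which is far enough
from being algebraic carries only the holomorphic objects provided by
representation theory.}
\medskip

For instance, the reflexive sheaves on a generic complex torus of dimension
at least three are iterated extensions of flat line bundles (\cite{Ve}, see
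also \cite{Vo}). Hodge theory supplies another class of test cases: the
quotients $M=\Gamma\backslash D$ of non-classical period domains, studied by
Griffiths and Schmid \cite{GS}. The following is known about them.
\begin{enumerate}
\item If $\Gamma$ is infinite and finitely generated, $M$ has no algebraic
structure (Griffiths, Robles and Toledo \cite{GRT}).
\item Holomorphic bundles on $D$ have finite dimensional spaces of sections,
and sections of algebraic line bundles extend to the compact dual
(Koll\'ar \cite{Ko}, see also \cite{Hu}).
\item Liu and Shen \cite{LS} prove vanishing theorems for locally
homogeneous bundles on $M$, and study arbitrary line bundles on $M$.
\end{enumerate}
These results concern sections, line bundles, or bundles which are assumed
to be locally homogeneous. They leave open the following question.

\medskip\noindent
{\bf Q:} {\it Is every holomorphic vector bundle on $M$ built from
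automorphic bundles?}
\medskip

We answer it for most period domains, and for all of them in weight two. We
work with an arbitrary flag domain with compact isotropy.

Let $G$ be a simply connected complex simple Lie group with Lie algebra
$\g$, let $P$ be a parabolic subgroup, and put $X=G/P$. Let $G_0\subset G$
be a connected non-compact real form. Suppose that the orbit $D=G_0\cdot o$
of the base point is open and that the stabilizer $V$ of $o$ in $G_0$ is
compact. Let $K_0\supset V$ be a maximal compact subgroup of $G_0$. The
{\it base cycle} $C=K_0\cdot o$ is a complex submanifold of $D$, and it is a
flag manifold of the complexification $K$ of $K_0$ \cite{GS}. Since $D$
fibers over the contractible space $G_0/K_0$ with fiber $C$, the inclusion
$C\subset D$ is a homotopy equivalence, and $D$ is simply connected.

The normal bundle $N$ of $C$ is generated by $\g$, so $N_z^*\subset\g^*$ for
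every $z\in C$. We put
$$C_\lambda:=\{z\in C\mid \lambda\in N_z^*\},\qquad
c(D):=\min_{\lambda\in\g^*\setminus\{0\}}\codim_C C_\lambda .$$
Thus $\dim C-c(D)$ is the ampleness of $N$ in the sense of Sommese. Its
relation to the pseudoconcavity of $D$ is studied in \cite{HHS}.

Let $\Gamma\subset G_0$ be a discrete subgroup which is Zariski dense in $G$,
and whose non-central elements have no fixed point in $D$. Then
$M=\Gamma\backslash D$ is a complex manifold. Lattices are Zariski dense by
Borel's density theorem, but groups of infinite covolume are allowed too.
Let $\tilde G_0$ be the universal cover of $G_0$, and let $\tilde\Gamma$ be
the preimage of $\Gamma$ in it.

\begin{dt}
A holomorphic bundle on $D$ is {\rm homogeneous} if the action of
$\tilde G_0$ lifts to it. A homogeneous bundle is {\rm irreducible} if it
has no invariant holomorphic subbundle other than $0$ and itself. A bundle
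on $M$ is {\rm automorphic} if its pull-back to $D$ is
$\tilde\Gamma$-equivariantly isomorphic to $\cS\otimes U$, where $\cS$ is
irreducible homogeneous and $U$ is a finite dimensional irreducible
representation of $\tilde\Gamma$.
\end{dt}

The representation $U$ plays the role of a multiplier system. Our main
result is:

\begin{thry}\label{main}
Suppose that $c(D)\geq 2$. Then
\begin{enumerate}
\item Every reflexive coherent analytic sheaf on $M$ is locally free, and
its pull-back to $D$ is homogeneous.
\item Every morphism of holomorphic vector bundles on $M$ has constant rank.
\item Every holomorphic vector bundle on $M$ has a filtration by subbundles
whose successive quotients are automorphic.
\end{enumerate}
\end{thry}

No growth condition is imposed when $M$ is not compact.

\begin{co}\label{cor}
Suppose that $c(D)\geq 2$. The holomorphic vector bundles on $M$ form an
abelian category, and their complex Chern classes are represented by
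$G_0$-invariant forms. A torsion-free coherent sheaf on $M$ is a quotient of
a vector bundle only if it is locally free.
\end{co}

For period domains the hypothesis can be checked on the Hodge numbers.

\begin{pr}\label{hodge}
Let $D$ be a connected component of the period domain of polarized Hodge
structures of weight $w$, with all Hodge numbers $h^{w,0},\dots,h^{0,w}$
positive. Then $c(D)\geq2$ in each of the following cases:
\begin{enumerate}
\item $w=2$ and $h^{2,0}\geq3$;
\item $w=3$ and $\min(h^{3,0},h^{2,1})\geq2$;
\item $w=4$ and $h^{4,0}+\min(h^{3,1},h^{2,2})\geq3$;
\item $w=5$ and $h^{4,1}\geq2$;
\item $w\geq6$.
\end{enumerate}
\end{pr}

The case $w=2$, $h^{1,1}=1$ covers the twistor spaces of compact oriented
hyperbolic manifolds of even dimension at least six. For $w=2$ and
$h^{2,0}=1$ the compact quotients are projective, so the conclusion of
Theorem \ref{main} fails. It also fails in the one remaining case of weight
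two.

\begin{thry}\label{sharp}
Let $w=2$, $h^{2,0}=2$ and $h^{1,1}\geq1$. There is a compact quotient
$M=\Gamma\backslash D$ on which statements (1) and (2) of Theorem \ref{main}
do not both hold.
\end{thry}

The idea of the proof of Theorem \ref{main} is the following. A sheaf on $M$
gives a $\Gamma$-invariant sheaf $\cE$ on $D$, and we would like to deduce
from Zariski density that $\cE$ is invariant under the whole group. There
are three difficulties.
\begin{enumerate}
\item The group $G$ does not act on $D$. The restrictions of $\cE$ to the
cycles $gC$ form a family of sheaves on $C$, but this family is defined only
for $g$ in an open subset of $G$.
\item The sheaf $\cE$ need not extend to $X$. Roots of line bundles already
give counterexamples.
\item Zariski density can be used only once the stabilizer of $\cE$ is known
to be algebraic.
\end{enumerate}
In section \ref{families} we continue the family to all of $G$. In section
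\ref{exchange} we exchange the two factors, and regard the result as a
family of flat connections. This produces a sheaf on $G$, from which we
extract algebraic data on $X$ in section \ref{invariant}.

Moving a submanifold by a transitive group, and showing that the resulting
data are locally constant on the group, is Barth's transplanting method
\cite{Ba}, developed for homogeneous manifolds by Sommese \cite{So}. We apply
it to sheaves instead of cohomology classes. The analytic input is Siu's
extension theorem \cite{Si}. Exchanging the two factors of a family is used
by Teleman \cite{Te} to constrain bundles on non-algebraic manifolds.

\section{Families of sheaves on the base cycle}\label{families}

\subsection{Relative connections and Hartogs figures}

For a complex manifold $Y$, let $\cR(Y)$ be the category of reflexive
coherent sheaves on $Y$. For a holomorphic submersion $f:Y\to S$, let
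$\cR(Y/S)$ be the category of reflexive sheaves $\cE$ on $Y$ with an
integrable relative connection $\nabla:\cE\to\cE\otimes\Omega^1_{Y/S}$. Its
morphisms are the horizontal ones.

By \cite[Th\'eor\`eme I.2.23]{De}, taking horizontal sections identifies
coherent sheaves with integrable relative connection with those
$f^{-1}\cO_S$-modules which are locally inverse images of coherent sheaves
on $S$. Since $f$ is flat, reflexive sheaves correspond to reflexive
sheaves. Continuing horizontal sections along the fibers gives:

\begin{lm}\label{descent}
The sheaf of horizontal morphisms $f^*\cF\to f^*\cF'$ is
$f^{-1}\cH om(\cF,\cF')$. If $f$ is topologically a fiber bundle with
connected and simply connected fibers, then $f^*:\cR(S)\to\cR(Y/S)$ is an
equivalence.
\end{lm}

Let $T'\subset T\subset\C^m$ be non-empty convex open sets. Let
$\Delta^2\subset\C^2$ be a bidisc, and let $A\subset\Delta^2$ be the
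complement of a smaller concentric closed bidisc. Put
$$H:=(T\times A)\cup(T'\times\Delta^2).$$

\begin{thry}[Siu \cite{Si}]\label{siu}
Every reflexive coherent sheaf on $H$ extends to a reflexive coherent sheaf
on $T\times\Delta^2$.
\end{thry}

Siu's hypothesis is that the sheaf equals its $m$-th absolute gap sheaf,
that is, its sections extend uniquely across analytic sets of dimension at
most $m$. Reflexive sheaves in dimension $m+2$ have this property. The
extension can be replaced by its double dual.

\begin{co}\label{hartogs}
For every submersion $T\times\Delta^2\to S$, the restriction
$\cR(T\times\Delta^2/S)\to\cR(H/S)$ is an equivalence.
\end{co}

\begin{proof}
On a relatively compact convex open subset of $T\times\Delta^2$, a reflexive
sheaf is the kernel of a morphism of free sheaves. So its sections extend
uniquely from $H$, by the Hartogs theorem for functions. This applies to
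morphisms between reflexive sheaves.

A relative connection on $\cE$ is a linear splitting $\cE\to J^1_{/S}(\cE)$
of the relative jet sequence. The sheaf $J^1_{/S}(\cE)$ is reflexive, being
an extension of reflexive sheaves. Hence the connection extends to the sheaf
given by Theorem \ref{siu}. The splitting property, integrability and
horizontality of morphisms persist by the identity theorem.
\end{proof}

\subsection{Continuation in the parameter}

From now until the end of section \ref{proofs} we assume $c(D)\geq2$.
Consider the submersion
$$a:G\times C\to X,\qquad a(g,z)=gz .$$
For $\Omega\subset G$ open put $\cC(\Omega):=\cR(\Omega\times C/X)$. Objects
and morphisms of these categories can be glued, so $\cC$ is a stack on $G$.
Let $\cC_g$ be the category of germs at $g$. A {\it ball} will mean a
Euclidean ball whose closure lies in a holomorphic chart of $G$.

\begin{lm}\label{boundary}
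Let $B$ be a ball. Every object of $\cC(B)$ extends to a neighborhood of
$\bar B$. If two objects are defined near $\bar B$, every morphism between
them over $B$ extends to a neighborhood of $\bar B$.
\end{lm}

\begin{proof}
For $W\subset G\times C$ open put $W^-:=W\cap(B\times C)$. Call a compact set
$Q\subset\partial B\times C$ {\it good} if the following holds for every
neighborhood $W$ of $Q$:
\begin{enumerate}
\item[(a)] every object of $\cR(W^-/X)$ extends to $W$, after shrinking $W$;
\item[(b)] every morphism over $W^-$ between two objects of $\cR(W/X)$
extends to $W$, after shrinking $W$.
\end{enumerate}
The germ along $Q$ of the extension in (b) is unique by the identity
theorem.

If all points of $Q$ are good, then $Q$ is good. Indeed, the germs given by
(b) form a section over $Q$ of the sheaf of horizontal morphisms, and such a
section extends to a neighborhood of $Q$. For (a), choose finitely many
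local extensions. By (b) their identifications over $B\times C$ extend to
germs along $Q$. These satisfy the cocycle condition by uniqueness, so the
local extensions glue on a neighborhood of $Q$.

The lemma says that $\partial B\times C$ is good. It therefore suffices to
show that each point $p=(g,z)$ of this set is good. Let $\rho$ be a defining
function of $B$, and let $\lambda\in\g^*\setminus\{0\}$ be the left translate
of $\partial\rho(g)$. After left translation, the projection of $\ker da_p$
to $T_gG$ becomes $\{\xi\in\g\mid \xi(z)\in T_zC\}$. The annihilator of this
space is $N_z^*$.

\smallskip\noindent
{\it Case 1: $z\notin C_\lambda$.} Then $d\rho$ does not vanish on
$\ker da_p$, so $(a,\rho)$ is a submersion to $X\times\R$ at $p$. Hence $p$
has arbitrarily small neighborhoods $W$ such that $W$ and $W^-$ are both
topologically trivial bundles, with contractible fibers, over the same open
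subset of $X$. By Lemma \ref{descent}, $p$ is good.

\smallskip\noindent
{\it Case 2: $z\in C_\lambda$.} Put $d=\dim C$. As $\dim C_\lambda\leq d-2$,
there are arbitrarily small coordinate polydiscs $\Delta^{d-2}\times\Delta^2$
in $C$, centered at $z$, with $C_\lambda\cap(\{0\}\times\bar\Delta^2)=\{z\}$.
By Case 1 the compact set $\{g\}\times\{0\}\times\bar A$ is good.

Take an object or a morphism as in (a) or (b). It extends near this compact
set. So for a small ball $B'$ around $g$ and a small polydisc
$\Delta'\subset\Delta^{d-2}$ around $0$, it extends to
$$(B'\times\Delta'\times A)\ \cup\
\big((B'\cap B)\times\Delta'\times\Delta^2\big).$$
By Corollary \ref{hartogs} it then extends to
$W=B'\times\Delta'\times\Delta^2$. The second set in the union is exactly
$W^-$, so $p$ is good.
\end{proof}

\begin{lm}\label{local}
For every ball $B$ and every $g\in B$, the functor $\cC(B)\to\cC_g$ is an
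equivalence. In particular, the morphisms between two objects of
$\cC(\Omega)$ form a locally constant sheaf on $\Omega$.
\end{lm}

\begin{proof}
Let $B_0\Subset B$ be a small ball around $g$. The balls $B_t=(1-t)B_0+tB$,
$0\leq t\leq1$, increase continuously from $B_0$ to $B$.

Take a morphism over $B_0$ between two objects defined over some $B_s$. Let
$t\leq s$ be the supremum of the parameters up to which it extends. The
extensions are unique, so they glue over $B_t$. Lemma \ref{boundary} excludes
$t<s$. Thus $\cC(B_s)\to\cC(B_0)$ is fully faithful for every $s$.

It follows that the extensions of an object of $\cC(B_0)$ to the various
$B_t$ are unique up to unique isomorphism. So they glue as well, and the
same argument extends the object to $B$.
\end{proof}

\begin{pr}\label{global}
The functor $\cC(G)\to\cC_e$ is an equivalence.
\end{pr}

\begin{proof}
It is fully faithful, because locally constant sheaves on the simply
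connected space $G$ are constant.

By Lemma \ref{local} the sheaf of isomorphism classes of objects of $\cC$ is
locally constant too. So the class of a given germ at $e$ extends to a
global section $s$ of this sheaf. The local objects of class $s$, with their
isomorphisms, form a gerbe on $G$. Over a ball this is the gerbe of torsors
under a constant group $\Sigma$, the automorphism group of the germ. Its band
is constant, since $\pi_1(G)=0$.

Gerbes with constant band $\Sigma$ are classified by $H^2(G,Z(\Sigma))$, where
$Z(\Sigma)$ is the center \cite[IV.3.3]{Gi}. This group vanishes, since
$\pi_1(G)=\pi_2(G)=0$. Hence the gerbe has a global object.
\end{proof}

\section{Exchanging the two factors}\label{exchange}

Let $q:G\to X$ be the projection. Let $\tilde D$ be the universal cover of
the connected open set $q^{-1}(D)$, and let $\iota:\tilde D\to G$ be the
natural local biholomorphism. The fibers of $\tilde D\to D$ are connected,
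because $D$ is simply connected. So $\tilde D\to D$ is a principal bundle
under a connected covering group $P_1$ of $P$. Its restriction $\tilde C$ to
$C$ is connected and simply connected, because $C\subset D$ is a homotopy
equivalence.

The group $P_1$ acts on $G$ by right translations through $P$. Let
$\cR^{P_1}(G)$ be the category of reflexive sheaves on $G$ which are
holomorphically equivariant for this action. For $\cF\in\cR^{P_1}(G)$, the
sheaf $\iota^*\cF$ descends to a sheaf $\Psi(\cF)\in\cR(D)$.

The left action of $G_0$ on $q^{-1}(D)$ lifts to an action of $\tilde G_0$ on
$\tilde D$ which commutes with $P_1$. Write $L_\gamma$ for left translation
on $G$. Every lift of an element $\gamma\in G_0$ then gives an isomorphism of
functors
\begin{equation}\label{translate}
\gamma^*\circ\Psi\simeq\Psi\circ L_\gamma^* .
\end{equation}

The set $\Omega_D:=\{g\in G\mid gC\subset D\}$ is open and contains $G_0$.
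Every $\cE\in\cR(D)$ defines an object $a^*\cE\in\cC(\Omega_D)$.

\begin{lm}\label{faithful}
The functor $a^*:\cR(D)\to\cC_e$ is fully faithful.
\end{lm}

\begin{proof}
By Lemma \ref{descent}, a morphism $a^*\cE\to a^*\cE'$ in $\cC_e$ is a germ
$\varphi$ along $C$ of a morphism $\cE\to\cE'$. We must extend $\varphi$ to
$D$. Uniqueness follows from the identity theorem.

Since $kC=C$ for $k\in K_0$, the germ $\varphi$ defines a section over $K_0$
of the sheaf of morphisms $a^*\cE\to a^*\cE'$. This sheaf is locally constant
on $\Omega_D$ by Lemma \ref{local}, and $K_0$ is a deformation retract of
$G_0$. So the section extends over $G_0$.

We obtain a section of $a^{-1}\cH om(\cE,\cE')$ over $G_0\times C$. The map
$a:G_0\times C\to D$ is a fiber bundle whose fiber is the connected group
$K_0$. Hence the section descends to $D$.
\end{proof}

\begin{pr}\label{equivalence}
The functor $\Psi:\cR^{P_1}(G)\to\cR(D)$ is an equivalence.
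\end{pr}

\begin{proof}
Consider the $P_1$-equivariant map
$$\tilde a:G\times\tilde C\to G,\qquad \tilde a(g,c)=g\,\iota(c).$$
The change of variables $(g,c)\mapsto(g\,\iota(c),c)$ turns it into the first
projection. So it is a trivial fibration with simply connected fiber
$\tilde C$.

The principal $P_1$-bundle $G\times\tilde C\to G\times C$ maps the fibers of
$\tilde a$ locally biholomorphically to the fibers of $a$. Therefore an object
of $\cC(G)$ is the same as a $P_1$-equivariant reflexive sheaf on
$G\times\tilde C$ with an invariant integrable connection relative to
$\tilde a$. Apply Lemma \ref{descent} to $\tilde a$ and, for the equivariant
structure, to $\tilde a\times{\rm id}_{P_1}$. We find that $\tilde a^*$
induces an equivalence
$$\Theta:\cR^{P_1}(G)\to\cC(G).$$

Let $B\subset\Omega_D$ be a ball around $e$. On $B\times\tilde C$ the map
$\tilde a$ lifts to a $P_1$-equivariant map into $\tilde D$ which covers $a$.
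So $a^*\Psi(\cF)\simeq\Theta(\cF)$ over $B$, naturally in $\cF$. By
Proposition \ref{global} the composition
$$\cR^{P_1}(G)\xrightarrow{\ \Psi\ }\cR(D)\xrightarrow{\ a^*\ }\cC_e$$
is an equivalence. The second functor is fully faithful by Lemma
\ref{faithful}, so both are equivalences.
\end{proof}

\section{Sheaves invariant under a Zariski dense group}\label{invariant}

\subsection{Passage to algebraic data}

A sheaf $\cF\in\cR^{P_1}(G)$ need not descend to $X$, because the kernel of
$P_1\to P$ may act non-trivially. We correct the action as follows.

Since $G$ is simply connected, so is the derived group $[P,P]$. Thus the map
$P\to P/[P,P]\simeq(\C^*)^r$ is an isomorphism on fundamental groups. It lifts
to a holomorphic homomorphism
$$(\ell_1,\dots,\ell_r):\tilde P\to\C^r$$
on the universal cover, which identifies the central subgroup $\pi_1(P)$ with
$\Z^r$.

Regard $\cF$ as $\tilde P$-equivariant. The basis of $\Z^r$ acts by commuting
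automorphisms $u_1,\dots,u_r$ of $\cF$, and these commute with all equivariant
morphisms. The coefficients of the characteristic polynomial of $u_i$ are
$P$-invariant holomorphic functions, defined outside an analytic subset of
codimension at least two in $G$. They extend and descend to $X$, so they are
constant. Hence there are polynomials $f_i\in\C[t]$ such that $A_i:=f_i(u_i)$
satisfies $\exp A_i=u_i$.

Compose the action of $p\in\tilde P$ with $\exp(-\sum_i\ell_i(p)A_i)$. This
gives a new action of $\tilde P$, which is trivial on $\pi_1(P)$. With this
action $\cF$ descends to a reflexive sheaf $\cF^\flat$ on $X$, equipped with
endomorphisms $A_1,\dots,A_r$. By GAGA these data are algebraic.

Every endomorphism of $\cF$ in $\cR^{P_1}(G)$ descends to $\cF^\flat$. With
Proposition \ref{equivalence} this gives
\begin{equation}\label{finite}
\dim\End(\cE)<\infty\quad\text{for every }\cE\in\cR(D).
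\end{equation}

\begin{pr}\label{dense}
Let $\cF\in\cR^{P_1}(G)$ satisfy $L_\gamma^*\cF\simeq\cF$ for all
$\gamma\in\Gamma$. Then $\cF$ is locally free, and the left action of $G$ lifts
to an action on $\cF$ which commutes with $P_1$.
\end{pr}

\begin{proof}
An isomorphism $L_\gamma^*\cF\simeq\cF$ intertwines the $u_i$, hence the
$A_i$. So the isomorphism class of $(\cF^\flat,A_1,\dots,A_r)$ is
$\Gamma$-invariant. The set where $\cF^\flat$ is not locally free is then a
proper $\Gamma$-invariant algebraic subset of $X$. By Zariski density it is
$G$-invariant, hence empty.

Let $\mathbf A$ be the group of pairs $(g,\varphi)$, where $g\in G$ and
$\varphi$ is an automorphism of the vector bundle $\cF^\flat$ which covers $g$
and commutes with the $A_i$. The morphisms $\cF^\flat\to g^*\cF^\flat$, $g\in G$,
are parameterized by a scheme which is affine and of finite type over $G$
\cite[7.7.8]{EGA}. The same holds in the opposite direction. Being mutually
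inverse and commuting with the $A_i$ are closed conditions, so $\mathbf A$ is
an affine algebraic group.

The image of $\mathbf A\to G$ is Zariski closed and contains $\Gamma$, so it is
$G$. As $G$ is simple and simply connected, the Levi decomposition gives a
homomorphic section $G\to\mathbf A$. The resulting action on
$\cF=q^*\cF^\flat$ commutes with the corrected action of $\tilde P$ and with the
$A_i$. So it commutes with the original action.
\end{proof}

\subsection{The classification}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\cE$ be the pull-back to $D$ of a reflexive sheaf on $M$. By
Proposition \ref{equivalence}, $\cE\simeq\Psi(\cF)$ for some $\cF$. By
(\ref{translate}), $L_\gamma^*\cF\simeq\cF$ for all $\gamma\in\Gamma$.
Proposition \ref{dense} shows that $\iota^*\cF$ is a vector bundle on $\tilde D$
with commuting actions of $\tilde G_0$ and $P_1$. So $\cE$ is locally free and
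homogeneous.

\smallskip
(2) The pull-back to $D$ of a morphism on $M$ has the form $\Psi(\varphi)$,
where $\varphi:\cF\to\cF'$ is a morphism of equivariant vector bundles on $G$.
By (\ref{translate}), the arrow $L_\gamma^*\varphi$ is isomorphic to $\varphi$
for all $\gamma\in\Gamma$. So the analytic set where the rank of $\varphi$ is
less than its generic rank is invariant under $\Gamma$ on the left and under
$P$ on the right. It is the preimage of a proper $\Gamma$-invariant algebraic
subset of $X$, hence it is empty.

\smallskip
(3) By (1), the pull-back $\cE$ carries a homogeneous action $T_g$ of
$\tilde G_0$. It also carries the action $R_\gamma$ of $\tilde\Gamma$ which
describes the bundle on $M$. Let $\cG\subset\cE$ be a minimal non-zero
subbundle invariant under both actions. The quotient $\cE/\cG$ inherits both
actions. By induction on the rank it suffices to filter $\cG$.

The algebra $E=\End(\cG)$ is finite dimensional by (\ref{finite}), and both
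groups act on it by algebra automorphisms. Let $J$ be its radical. The
subsheaf $J\cG$ is invariant under both actions. It is a subbundle, because
$\tilde G_0$ is transitive on $D$, and it differs from $\cG$, because $J$ is
nilpotent. So $J=0$, and $E$ is semisimple.

The connected group $\tilde G_0$ fixes the central idempotents of $E$. So does
$R_\gamma$, since $R_\gamma T_\gamma^{-1}\in E^\times$. By minimality, $E$ is a
matrix algebra $\End(U)$. Accordingly $\cG=\cS\otimes U$ for a vector bundle
$\cS$.

The action of $\tilde G_0$ on $E$ is a homomorphism to ${\rm PGL}(U)$, and it
lifts to $\sigma:\tilde G_0\to{\rm SL}(U)$. The maps $S_g:=\sigma(g)^{-1}T_g$
commute with $E$ and form an action of $\tilde G_0$. So they come from a
homogeneous structure on $\cS$. We have
$$T_g=S_g\otimes\sigma(g),\qquad R_\gamma=S_\gamma\otimes\tau(\gamma),$$
where $\tau:\tilde\Gamma\to{\rm GL}(U)$ is a representation. If
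$\cS'\subset\cS$ is an invariant subbundle, then $\cS'\otimes U$ is invariant
under both actions. So $\cS$ is irreducible. A composition series of $\tau$
now gives a filtration of $\cG$ which descends to $M$ and has automorphic
quotients.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Kernels and cokernels of morphisms of constant rank are vector bundles. This
gives the first claim.

Since $V$ is compact, a homogeneous bundle $\cS$ has an invariant connection.
Its tensor product with the flat connection on $U$ has invariant Chern
forms. So the second claim follows from Theorem \ref{main}(3).

If a torsion-free sheaf $\cF$ is a quotient of a vector bundle $\cE$, then it
is the image of $\cE\to\cF^{**}$. By Theorem \ref{main}(1) and (2), this is a
morphism of vector bundles of constant rank.
\end{proof}

\subsection{The case $h^{2,0}=2$}

Here the Noether--Lefschetz loci have codimension two, and Serre's
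construction applies to them.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $n=h^{1,1}$, and consider on $\Lambda=\Z[\sqrt2]^{n+4}$ the form
$$Q=x_1^2+\dots+x_n^2-\sqrt2\,(y_1^2+\dots+y_4^2).$$
The domain $D$ is a component of the set of isotropic planes
$F\subset\C^{n+4}$ on which $Q(f,\bar f)$ is negative definite. The Galois
conjugate of $Q$ is definite, so ${\rm SO}(\Lambda,Q)$ is a cocompact lattice
in ${\rm SO}(n,4)$. Take a torsion-free subgroup of finite index contained in
the identity component, and let $\Gamma$ be its preimage in $G_0$. Let $\cH$ be
the tautological rank two bundle, and put $\cL=\det\cH$.

Let $v\in\Lambda$ with $Q(v)>0$. The section $Q(v,\cdot)$ of $\cH^*$ vanishes
transversally along the connected submanifold $D_v=\{F\perp v\}$ of
codimension two. If $F\perp v'$ and $v'\in\Gamma v$, then the Hodge norm of $v'$
at $F$ and the norm of its Galois conjugate are both fixed. So the family
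$(D_{v'})_{v'\in\Gamma v}$ is locally finite, and $D_v$ projects to an
irreducible analytic set $Y_v\subset M$. The union of all the $D_v$ is dense
in $D$. Hence there are infinitely many distinct $Y_v$.

Choose $m>h^2(M,\cL)$ distinct sets $Y_{v_1},\dots,Y_{v_m}$, and let $Y$ be
their union. The Koszul sequence
$$0\to\cL\to\cH\to\cI_{D_v}\to0$$
defines a generator of $\cE xt^2(\cO_{D_v},\cL)$, which is the same for $v$ and
$-v$. Summing these generators over the orbit $\Gamma v_i$ gives a section
$s_i$ of
$$\cE xt^2(\cO_Y,\cL)=\cE xt^1(\cI_Y,\cL)$$
on $M$. It generates this sheaf at a general point of $Y_{v_i}$, and it
vanishes off $Y_{v_i}$. Consider the exact sequence
$${\rm Ext}^1(\cI_Y,\cL)\to H^0(M,\cE xt^1(\cI_Y,\cL))\to H^2(M,\cL).$$
By the choice of $m$, some non-trivial combination $\sum c_is_i$ comes from an
extension $0\to\cL\to\cE\to\cI_Y\to0$. If $c_i\neq0$, this is a Koszul sequence
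near a general point of $Y_{v_i}$. There $\cE$ is locally free, and the
non-zero morphism $\cL\to\cE$ vanishes along $Y_{v_i}$.

So either the reflexive sheaf $\cE^{**}$ is not locally free, or
$\cL\to\cE^{**}$ is a morphism of vector bundles of non-constant rank.
\end{proof}

\subsection{Remarks and open problems}

The hypothesis $c(D)\geq2$ enters only in Case 2 of Lemma \ref{boundary}.
Apart from Theorem \ref{sharp}, we prove nothing when $c(D)=1$. In particular
the period domains of Calabi--Yau threefolds, where $w=3$ and $h^{3,0}=1$, are
not covered. Two questions remain.
\begin{enumerate}
\item If $c(D)=1$, is there always a Zariski dense group $\Gamma$ for which
the conclusion of Theorem \ref{main} fails?
\item For which lattices with $c(D)=1$ does statement (3) of the theorem still
hold?
\end{enumerate}

\section{Appendix. The number $c(D)$ for period domains}

Let $H=\bigoplus_pH^{p,w-p}$ be the Hodge structure at the base point, with
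all $h^p:=h^{p,w-p}$ positive. Put
$$m_p:=h^{p-2}+h^{p-4}+\cdots .$$

\begin{lm}\label{index}
If $w$ is even, then $c(D)\geq\min_{1\leq p\leq w}(m_p+m_{w+1-p})-1$. If
$w=2k-1$, then $c(D)\geq\min(m_k,m_{k+1})$.
\end{lm}

\begin{proof}
Let $H^+$ and $H^-$ be the sums of the $H^{p,w-p}$ with $p$ even and odd,
respectively. The group $K$ preserves them, so every filtration $F\in C$ is
compatible with $H=H^+\oplus H^-$. If $H^\pm$ has the parity of $p$, then
$F^p\cap H^\pm$ has codimension $m_p$ in $H^\pm$. For $x\neq0$ in $H^\pm$ let
$l_F(x)$ be the largest $p$ with $x\in F^p$. It has the parity of $H^\pm$.

The polarization identifies $\g$ with $\Lambda^2H$ for $w$ even, and with
$S^2H$ for $w$ odd. Let $\mathfrak s$ be the orthogonal complement of the Lie
algebra of $K$. The Killing form gives
$$N_F^*=\mathfrak s\cap F^{w+1}(H\otimes H).$$
The function $\lambda\mapsto\dim C_\lambda$ is upper semicontinuous and
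$K$-invariant on $\P(\mathfrak s)$. So it attains its maximum on a closed
orbit, and we may assume that $\lambda$ is a highest weight vector.

Let $w=2k-1$. Then $K={\rm GL}(H^+)$ and $\mathfrak s=S^2H^+\oplus S^2H^-$. So
$\lambda=x^2$ with $x\in H^\pm$. We have $F\in C_\lambda$ if and only if
$l_F(x)\geq k$, that is, $x\in F^p$, where $p\in\{k,k+1\}$ has the parity of
$H^\pm$. Since $K$ is transitive on $\P(H^\pm)$, this condition has codimension
$m_p$.

Let $w$ be even. Then $K$ acts through ${\rm SO}(H^+)\times{\rm SO}(H^-)$, the
cycle $C$ is a product of flag manifolds of the two factors, and
$\mathfrak s\simeq H^+\otimes H^-$. So $\lambda=x\wedge y$ with $x\in H^+$ and
$y\in H^-$. We have $F\in C_\lambda$ if and only if $l_F(x)+l_F(y)\geq w+1$.
Thus $C_\lambda$ is contained in the union of the sets
$$\{F\mid x\in F^p,\ y\in F^{w+1-p}\},\qquad 1\leq p\leq w,\quad p\text{ even}.$$

Suppose $\dim H^+\geq3$. Then $x$ is isotropic, and $K$ is transitive on the
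quadric in $\P(H^+)$. So the codimension of the condition $x\in F^p$ is the
codimension, in this quadric, of its intersection with $\P(F^p\cap H^+)$. It
is at least $m_p$ for $p\leq w/2$. For $p>w/2$ the space $F^p$ is isotropic,
and the codimension is $m_p-1$. If $\dim H^+\leq2$, these lower bounds are zero
and hold trivially. The same applies to $y$. Exactly one of $p$ and $w+1-p$
exceeds $w/2$, and the two conditions concern different factors of $C$. This
gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hodge}]
For $w=2,3,4,5$ the bounds of Lemma \ref{index} are, respectively,
$$h^0-1,\qquad \min(h^0,h^1),\qquad h^0+\min(h^1,h^2)-1,\qquad
\min(h^1,h^0+h^2).$$
For $w\geq6$ the inequality $m_p\geq\lfloor p/2\rfloor$ gives $c(D)\geq2$.
\end{proof}

\end{document}
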